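\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\J}{J/\psi}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\eq#1{{(\ref{#1})}}

\begin{document}

\title[Instantaneous confinement in the plasma]{Instantaneous confinement in the deconfined plasma and the fate of $J/\psi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twenty years ago Kharzeev proposed that the quark--gluon plasma still confines over short times, and that this may explain the survival of $\J$. Can such behavior be derived from a gauge theory, and is it enough to bind the quarks? We answer both questions for static quarks in Hamiltonian $SU(N)$ lattice gauge theory, at any coupling and at all temperatures above an explicit threshold. Every way of dressing a pair with the gauge field at one instant costs an energy at least linear in the separation, also in the presence of heavy dynamical quarks. In the deconfined pure gauge theory, Wilson line correlators obey an area law at all Euclidean times $0<\tau<1/T$. Their dominant spectral peak is therefore unscreened, although the pair is unbound in equilibrium. The bounds are uniform in the volume, but they do not reach the continuum limit.
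\end{abstract}

\section{Introduction}

The use of $\J$ as a probe of deconfinement turns forty this year \cite{MS}. Halfway through this history, lattice calculations suggested that charmonium outlives the transition at $T_c$ by a wide margin. Kharzeev \cite{K} attributed this to strings that persist in the plasma. He modeled them by a tachyonic mass in the Coulomb propagator and argued that they act instantaneously, whereas screening takes time. In that model the confining term is an input.

There is good numerical support for such a picture. The color--Coulomb potential rises linearly above $T_c$ \cite{GOZ,Nak}, with a slope tied to the spatial string tension \cite{Burgio}. The real--time potential is now known to be complex \cite{Laine}, and it is extracted from the dominant peak of a static spectral function \cite{RHS}. Some recent fits find no screening in the position of this peak \cite{Baz,Lar}, while a different spectral ansatz does find screening \cite{Ali}.

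Much less has been derived. Zwanziger's inequality \cite{Z} bounds the Coulomb energy from below by the true static energy, so it gives no linear term once the static force is screened. Greensite and Matsuyama asked for a linear bound on {\it all} gluonic dressings of the pair \cite{GM}, and obtained one in the vacuum of a gauge--Higgs model by a strong--coupling expansion (see \cite{GM2}). They also argued that a version of their criterion based on equilibrium energies fails above $T_c$.

Here we study the energy of the pair before it equilibrates. We prove a linear bound for all dressings, and a bound on the entire Euclidean correlator, in a domain that includes a provably deconfined plasma. To our knowledge neither has been established before. No model propagator or spectral ansatz is used.

\section{Heavy quarks in a heat bath and the instantaneous string}

Consider $SU(N)$ theory on a periodic lattice of $L^3$ sites, with $L\geq4$ even, unit spacing and temperature $T=1/\beta$. The Hamiltonian \cite{KS}, with $N_f\geq0$ flavors of Wilson quarks, is
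\beq\label{ham}
H=\kappa\sum_l E_l^2-J\sum_p {\rm Re}\,{\rm Tr}\,U_p+\sum_{\rm flavors}q^\dagger\gamma_0(M+B)q .
\eeq
Here $\kappa=g^2/2$, $J=2/g^2$, and $-E_l^2$ is the Laplacian on the group, with generators normalized by ${\rm Tr}\,X^aX^b=\delta^{ab}/2$. The hopping term is
\[
B=-\frac12\sum_{i=1}^3\left[(1-\gamma_i){\cal T}_i+(1+\gamma_i){\cal T}_i^\dagger\right],
\]
where ${\cal T}_i$ is the covariant shift. It is a sum of three unitary operators, so $\|B\|\leq3$. The bare quark mass is $M-3$, and we take $M\geq6$.

Gauss's law requires a static pair at $x,y$ to be created together with a color field. Following \cite{GM}, a {\it dressing} is a bounded measurable $N\times N$ matrix $V(U)$, not almost everywhere zero, which transforms as $V\to\Omega_xV\Omega_y^\dagger$. It may depend on all the links in an arbitrary way. Examples are a Wilson line, a spatially smeared Wilson line, and $V=u_x^\dagger u_y$, where $u(U)$ is the transformation to Coulomb gauge with any rule for selecting a Gribov copy on each orbit. We write $|V|^2={\rm Tr}\,V^\dagger V$. The separation $R$ is the largest of the three periodic coordinate distances between $x$ and $y$, so $1\leq R\leq L/2$.

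Let $P$ be the projector on gauge--invariant states. The correlator of the pair is
\beq\label{W}
W(\tau)=\frac{\sum_{ab}{\rm Tr}\left[Pe^{-(\beta-\tau)H}V_{ab}^*e^{-\tau H}V_{ab}\right]}{{\rm Tr}\left[Pe^{-\beta H}|V|^2\right]}=\int e^{-\omega\tau}d\rho(\omega).
\eeq
Inserting eigenstates of $H$ shows that $\rho$ is a probability measure. It is the distribution of the energy needed to insert the pair suddenly. Its mean,
\beq\label{EV}
{\cal E}_V=\int\omega\,d\rho=-\lim_{\tau\to0}\tau^{-1}\ln W(\tau),
\eeq
is the instantaneous potential. For the Coulomb dressing this is the Wilson line definition of the Coulomb energy \cite{GOZ}; we do not consider the definition through the Faddeev--Popov operator. A dressing that jumps between Gribov copies may have ${\cal E}_V=+\infty$, which is one reason to bound $W$ at finite $\tau$ as well.

Our result is controlled by a single parameter,
\beq\label{eps}
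\epsilon=\frac{8}{g^2T}+10N_fQ,\qquad Q=4N\left(\frac1{M^2}+\frac1{2MT}\right).
\eeq
In terms of it, define
\beq\label{nu}
\nu_0=\frac{N-1}{2N},\qquad \nu=\nu_0e^{-2N\epsilon}-\epsilon,\qquad \sigma=\kappa\nu,
\eeq
\beq\label{s}
s=2\kappa\tau(1-\tau T),\qquad s'=s\,\frac{1-s\epsilon}{(1+s\epsilon)^2}.
\eeq

\medskip\noindent
{\bf Main result.} {\it Suppose $\epsilon\leq1/(8N)$, so that $\nu\geq\nu_0/2$. For every volume, every dressing and every $0<\tau<\beta$ with $s\epsilon<1$,}
\beq\label{main1}
W(\tau)\leq(1+\nu s'R)^{-1/2}.
\eeq
{\it If $N_f=0$, then also}
\beq\label{main2}
W(\tau)\leq(1+\nu s')^{-R/2}.
\eeq
{\it In either case}
\beq\label{main3}
{\cal E}_V\geq\sigma R .
\eeq

The last inequality is the $\tau\to0$ limit of \eq{main1}, since $s'/\tau\to2\kappa$. It is optimal up to a factor depending only on $N$. Indeed, for a straight Wilson line ${\rm Tr}\,V^\dagger\nabla V=0$ and $\sum_lE_l^2V=C_FRV$, with $C_F=(N+1)\nu_0$, so ${\cal E}_V=\kappa C_FR$ at any temperature. For separations along an axis we thus have
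\beq\label{two}
\frac{\kappa C_F}{2(N+1)}\ \leq\ \inf_V\frac{{\cal E}_V}{R}\ \leq\ \kappa C_F .
\eeq
In the pure gauge theory this holds for all $T\geq64N/g^2$. At strong coupling $T_c$ is of order $g^2$ \cite{PS,BS}, so the range starts deep in the confined phase and extends to infinite temperature. The instantaneous string tension stays between the same two constants throughout.

\section{The origin of the string: center symmetry and free color phases}

The quarks are separated by $R$ disjoint surfaces, and Gauss's law forces $V$ to change under a center transformation on each of them. We shall show that thermal fluctuations make each surface contribute to the decay of $W$. Slab decompositions and center symmetry are the basis of earlier proofs of Wilson's area law \cite{DF,Cha,CNS}; an area law for spatial loops at high temperature was proved in \cite{Borgs}.

The difficulty here is that the time--like plaquettes are strongly ordered in the plasma, so one cannot expand in them. We use instead the color directions that commute with the local Polyakov loop. Along these directions the electric part of the action is exactly Gaussian.

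\medskip\noindent{\it Path integral.}
Write $P$ as an integral over gauge transformations $\Omega$, which become the Polyakov loops. By the Feynman--Kac formula each link $l=(w,w')$ performs a Brownian motion with generator $-\kappa E_l^2$, subject to $U_l(\beta)=\Omega_wU_l(0)\Omega_{w'}^\dagger$. The paths are weighted by $e^{-S}$, where
\beq
S=-J\int_0^\beta dt\sum_p{\rm Re}\,{\rm Tr}\,U_p(t)+S_q ,
\eeq
and by a positive function of $\Omega$ alone. The quark term $S_q$ is real, as shown at the end of this section. We therefore have a probability measure, and
\beq\label{path}
W(\tau)=\av{{\rm Tr}\,V(U(\tau))^\dagger V(U(0))}/\av{|V|^2}.
\eeq

Choose the axes so that $x_3=0$ and $y_3=R$. For $j=0,\dots,R-1$ the slab $-j\leq w_3\leq j$ contains $x$ but not $y$. Let $\Sigma_j$ be the set of links crossing its two faces. Since $R\leq L/2$, these sets are disjoint, and no plaquette contains links from two of them.

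\medskip\noindent{\it Free phases.}
Fix $\Omega$ and a link $(w,w')$ in some $\Sigma_j$, and omit $e^{-S}$ for the moment. Choose a maximal torus $\mathbb T$ containing $\Omega_w$, with orthonormal generators $X=(X^1,\dots,X^{N-1})$. The Brownian motion started from Haar measure can be written as
\[
U(t)=e^{i(\phi+\theta(t))\cdot X}\,\tilde U(t)
\]
with three independent ingredients. The angle $\phi$ is uniform on $\mathbb T$. The process $\theta$ is a Brownian motion in $\mathbb R^{N-1}$, with $\theta(0)=0$ and variance $2\kappa t$ per component. The process $\tilde U$ starts from Haar measure and diffuses by left multiplication along the remaining generators. The product has the correct generator because conjugation by $\mathbb T$ rotates those remaining generators orthogonally.

The variable $\xi=\theta(\tau)-\tau T\theta(\beta)$ is Gaussian with variance $s$ per component. Its covariance with $\theta(t)$ is $s\,e(t)$, where $e(t)=t/\tau$ for $t\leq\tau$ and $e(t)=(\beta-t)/(\beta-\tau)$ for $t\geq\tau$. Hence the process $\theta-e\xi$ is independent of $\xi$, and
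\beq\label{dec}
U(t)=e^{i(\phi+e(t)\xi)\cdot X}\,\hat U(t),
\eeq
with $\phi$, $\xi$ and the path $\hat U$ independent.

Now impose the boundary condition. Since $e(0)=e(\beta)=0$ and $\mathbb T$ commutes with $\Omega_w$, it reads
\[
\Omega_{w'}=U(\beta)^\dagger\Omega_wU(0)=\hat U(\beta)^\dagger\Omega_w\hat U(0).
\]
It involves $\hat U$ only. For almost every $\Omega$, conditioning on it therefore leaves $\phi$ and $\xi$ independent, with unchanged distributions.

We apply \eq{dec} to every link of every $\Sigma_j$. We then fix the {\it background}, which consists of $\Omega$, all the $\hat U$ and the paths of all other links. Restoring $e^{-S}$, the remaining variables have a density proportional to $e^{-\Phi}$, with
\beq\label{Phi}
\Phi=\frac{|\psi-\phi|^2}{2s}+S(\phi,\psi),\qquad \psi=\phi+\xi .
\eeq
We denote averages in this density by ${\sf E}$. The two dressings in \eq{path} become functions on a product of tori: $V(U(0))=f(\phi)$ and $V(U(\tau))=\tilde f(\psi)$.

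\medskip\noindent{\it Bounds on the action.}
Consider variations $\delta U_l(t)=ia(t)\,(v_l\cdot X)\,U_l(t)$ of the links in the sets $\Sigma_j$, with $|a(t)|\leq1$, and put $|v|^2=\sum_l|v_l|^2$. For any two such variations, and in every background,
\beq\label{hess}
|\delta\delta'S|\leq\epsilon\,|v|\,|v'|,\qquad {\rm osc}_l\,S\leq2N\epsilon .
\eeq
Here ${\rm osc}_l$ is the maximum minus the minimum under time--independent torus rotations of a single link. The choices $a=1-e$, $a=e$ and $a=1$ correspond to shifts of $\phi$, of $\psi$, and of both together.

For the magnetic term, note that $v_l\cdot X$ has Hilbert--Schmidt norm $|v_l|/\sqrt2$. An affected plaquette contains two varied links $l,k$, and the second variation of its trace is at most $\frac12(|v_l|+|v_k|)(|v_l'|+|v_k'|)$. Each link lies in four plaquettes, so $\sum_p(|v_l|+|v_k|)^2\leq8|v|^2$. By the Cauchy--Schwarz inequality the magnetic contribution is at most $4\beta J|v||v'|$. Its oscillation is at most $8N\beta J$. Since $4\beta J=8/(g^2T)$, this proves \eq{hess} for $N_f=0$. The quark term is treated below.

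\medskip\noindent{\it Center symmetry.}
Make a time--independent gauge transformation by $z=e^{2\pi i/N}$ inside the $j$th slab. It multiplies the links of $\Sigma_j$ by $z^{\pm1}$ and changes no other link and no $\Omega_w$. The center lies in every maximal torus, so this is a translation $Z_j$ of the angles $\phi$ and $\psi$ on $\Sigma_j$, at fixed $\xi$ and fixed background. It preserves $S$ and multiplies $f$ by $z$. It therefore also multiplies by $z$ the conditional average
\beq
h(\psi)={\sf E}[f(\phi)\,|\,\psi],
\eeq
which is a smooth function of $\psi$.

\medskip\noindent{\it A lower bound on the gradient of $h$.}
Fix $\xi$ and the angles outside $\Sigma_j$. The angles on $\Sigma_j$ then have a density proportional to $e^{-S}$; call the corresponding average ${\sf E}_j$. We claim that
\beq\label{poin}
\nu\,{\sf E}_j|F-{\sf E}_jF|^2\leq{\sf E}_j|\nabla F|^2
\eeq
for any smooth $F$, with the gradient taken along $\Sigma_j$.

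The argument is the standard one for weakly coupled spins \cite{Led}. Take $F$ real and let ${\cal L}=\Delta-\nabla S\cdot\nabla$. Integration by parts and \eq{hess} give
\begin{eqnarray*}
{\sf E}_j({\cal L}F)^2&=&{\sf E}_j|\nabla\nabla F|^2+{\sf E}_j\,\nabla F\cdot(\nabla\nabla S)\nabla F\\
&\geq&\sum_l{\sf E}_j|\nabla_l\nabla_lF|^2-\epsilon\,{\sf E}_j|\nabla F|^2 .
\end{eqnarray*}
The Fourier modes on $\mathbb T$ are the weights of $SU(N)$, and the shortest nonzero weight has squared length $\nu_0$. Thus $\int|\nabla_l\nabla_lF|^2\geq\nu_0\int|\nabla_lF|^2$ for the uniform measure on the $l$th torus. Inserting the weight $e^{-S}$ loses at most a factor $e^{-2N\epsilon}$, by \eq{hess}. Hence ${\sf E}_j({\cal L}F)^2\geq\nu\,{\sf E}_j|\nabla F|^2$. Applied to eigenfunctions, this shows that the nonzero eigenvalues of $-{\cal L}$ are at least $\nu$, which is \eq{poin}.

The symmetry $Z_j$ gives ${\sf E}_jh=z\,{\sf E}_jh$, so ${\sf E}_jh=0$. We apply \eq{poin} to the entries of $h$, average over the fixed variables, and add the $R$ disjoint surfaces:
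\beq\label{low}
{\sf E}|\nabla h|^2\geq\nu R\ {\sf E}|h|^2 .
\eeq

\medskip\noindent{\it An upper bound on the gradient of $h$.}
At fixed $\psi$, regard $\phi=\psi-\xi$ as a point of Euclidean space. By \eq{Phi} and \eq{hess},
\[
\nabla_\phi\nabla_\phi\Phi\geq s^{-1}-\epsilon>0,\qquad \|\nabla_\phi\nabla_\psi\Phi\|\leq s^{-1}+\epsilon .
\]
The Brascamp--Lieb inequality \cite{BL} implies ${\rm Var}\,F\leq c^{-1}{\sf E}|\nabla F|^2$ for a density proportional to $e^{-\Phi}$ with $\nabla\nabla\Phi\geq c>0$. For any unit vector $n$ it gives
\[
{\rm Var}(n\cdot\nabla_\psi\Phi\,|\,\psi)\leq\frac{(s^{-1}+\epsilon)^2}{s^{-1}-\epsilon}=\frac1{s'} .
\]
For each real component of $f$ we have $n\cdot\nabla h=-{\rm Cov}(f,n\cdot\nabla_\psi\Phi\,|\,\psi)$, and so $s'|\nabla h|^2\leq{\rm Var}(f\,|\,\psi)$. Summing over components and averaging over $\psi$,
\beq\label{up}
s'\,{\sf E}|\nabla h|^2\leq{\sf E}|f|^2-{\sf E}|h|^2 .
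\eeq
Together, \eq{low} and \eq{up} yield
\beq\label{contr}
{\sf E}|h|^2\leq(1+\nu s'R)^{-1}\,{\sf E}|f|^2 .
\eeq
A bound of this type for independent Gaussian noise is due to Klartag and Ordentlich \cite{KO}. In our case the noise $\xi$ is correlated with $\phi$.

\medskip\noindent{\it The correlator.}
The numerator of \eq{path} equals $\av{{\rm Tr}\,\tilde f^\dagger h}$, which is at most $\av{|\tilde f|^2}^{1/2}\av{|h|^2}^{1/2}$. Since $|V|^2$ is gauge invariant, its average does not depend on time, and $\av{|\tilde f|^2}=\av{|f|^2}=\av{|V|^2}$. Averaging \eq{contr} over the background now gives \eq{main1}.

For $N_f=0$ the density $e^{-\Phi}$ factorizes over the sets $\Sigma_j$. The map $f\mapsto h$ is then a tensor product of $R$ conditional averages. The argument above, applied to one surface, shows that the $j$th factor has $L^2$ norm at most $(1+\nu s')^{-1/2}$ on the subspace $Z_j=z$. The function $f$ belongs to the tensor product of these subspaces. The norms multiply, and \eq{main2} follows.

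\medskip\noindent{\it Dynamical quarks.}
It remains to show that $S_q$ is real and obeys \eq{hess}. Let $G_0=(\gamma_0\partial_t+M)^{-1}$, with antiperiodic boundary conditions twisted by $\Omega$. This operator is diagonal in the sites, and $\|G_0\|\leq1/M$.

At $B=0$ the trace over one flavor is a positive constant times $\prod_w|\det(1+e^{-\beta M}\Omega_w)|^4$. The rest is the hopping expansion
\beq\label{hop}
S_q=N_f\sum_{n\geq2}\frac{(-1)^n}{n}\,{\rm Tr}\,(G_0B)^n .
\eeq
There is no first--order term because $B$ connects different sites. Each term is real, because $\gamma_5G_0\gamma_5=G_0^\dagger$ and $\gamma_5B\gamma_5=B^\dagger$.

Let $\chi_w$ be the projector on a site. For each color the frequencies $\omega_k$ have spacing $2\pi T$, with an offset set by $\Omega_w$. Bounding the sum by its largest term plus an integral, we find
\beq\label{HS}
\|G_0\chi_w\|_{\rm HS}^2=4\sum_{\rm colors}\sum_k\frac1{\omega_k^2+M^2}\leq Q
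\eeq
for every $\Omega_w$. Together with $\|G_0B\|\leq1/2$, this shows that \eq{hop} converges.

Put $G=(1+G_0B)^{-1}G_0$. Then $G-G_0=-G_0KG_0$, where $K=B(1+G_0B)^{-1}$ has norm at most $6$. For any operator $b$ connecting one site to another, \eq{HS} implies
\beq\label{block}
|{\rm Tr}\,(G-G_0)b|\leq6Q\|b\| .
\eeq
Differentiating \eq{hop} gives
\[
\delta\delta'S_q=N_f\left[{\rm Tr}\,G\,\delta B\,G\,\delta'B-{\rm Tr}\,(G-G_0)\,\delta\delta'B\right].
\]
Each link contributes two blocks to $\delta B$, each of norm at most $|v_l|/\sqrt2$. Therefore $\|G\,\delta B\|_{\rm HS}\leq2\sqrt Q\,|v|$, and the first trace is at most $4Q|v||v'|$ in modulus. Each link also contributes two blocks to $\delta\delta'B$, each of norm at most $|v_l||v_l'|/2$. By \eq{block} the second trace is at most $6Q|v||v'|$. This accounts for the term $10N_fQ$ in \eq{eps}.

Finally, a rotation of one link changes two blocks of $B$, each by at most $2$ in norm. Interpolate linearly between the two values of $B$, which preserves $\|B\|\leq3$. Using $dS_q=-N_f{\rm Tr}\,(G-G_0)\,dB$ and \eq{block}, we get ${\rm osc}_l\,S_q\leq24N_fQ\leq2N\cdot10N_fQ$. This completes the proof of \eq{hess}, and of the main result.

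\section{The static spectral function in the gluon plasma}

Let us now set $N_f=0$ and take
\beq\label{range}
T\geq\max\left(64N/g^2,\ 3Ng^2\right).
\eeq
We first check that the system is deconfined. Let $C(x-y)=\av{{\rm Tr}\,\Omega_x\,{\rm Tr}\,\Omega_y^\dagger}$. Consider Wilson's action with $n$ time slices, a coefficient $J_E$ for the real traces of the time--like plaquettes, and any non--negative magnetic coupling. For this action Borgs and Seiler \cite{BS} proved the infrared bound
\beq
(1-\cos p_i)\,\hat C(p)\leq(1+2N/J_E)^n-1,\qquad i=1,2,3 .
\eeq
The Hamiltonian theory is the limit $n\to\infty$ with $J_E=n/(\kappa\beta)$, in which the right side becomes $e^{Ng^2/T}-1$. Moreover $C(0)\geq1$, because the average of the adjoint Polyakov loop is a ratio of partition functions. Subtracting the nonzero momenta and using Watson's integral,
\[
\int\frac{d^3p}{(2\pi)^3}\,\frac{3}{\sum_i(1-\cos p_i)}=1.516\ldots,
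\]
we obtain, for all sufficiently large $L$,
\beq\label{LRO}
L^{-3}\sum_yC(y)\geq1-1.52\,(e^{1/3}-1)>1/3 .
\eeq

This long--range order also appears in the Coulomb gauge correlator at $\tau=\beta$, which defines the singlet free energy $F_1=-T\ln W(\beta)$. With $\Omega_x'=u_x\Omega_xu_x^\dagger$ we have $W(\beta)=\av{{\rm Tr}\,\Omega_y'\Omega_x'^\dagger}/N$. The inequality $|A|^2\geq|{\rm Tr}\,A|^2/N$ then gives
\beq
L^{-6}\sum_{x,y}W(\beta)=\frac1N\Big\langle\Big|L^{-3}\sum_x\Omega_x'\Big|^2\Big\rangle>\frac1{3N^2}.
\eeq
Since $0\leq W(\beta)\leq1$, a fraction at least $1/(6N^2)$ of all pairs has
\beq\label{F1}
F_1\leq T\ln(6N^2).
\eeq
These pairs include separations of order $L$.

At every intermediate time the same correlator confines. In the range \eq{range} we have $s\epsilon\leq2/T^2\leq1/384$ and $\nu s\leq1/48$. Using $s'\geq s(1-3s\epsilon)$ and $\ln(1+u)\geq u-u^2/2$ in \eq{main2}, we find for any dressing
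\beq\label{area}
W(\tau)\leq\exp\left[-\bar\sigma R\,\tau(1-\tau T)\right],\qquad\bar\sigma=0.98\,\sigma .
\eeq

This area law locates the spectral weight without any analytic continuation. For $0<\delta<2\bar\sigma R$,
\beq\label{tail1}
\int_{\omega\leq\bar\sigma R-\delta}d\rho\ \leq\ \exp\left(-\frac{\delta^2}{4\bar\sigma RT}\right),
\eeq
\beq\label{tail2}
\int_{\omega\geq-\bar\sigma R+\delta}e^{-\omega/T}d\rho\ \leq\ \exp\left(-\frac{\delta^2}{4\bar\sigma RT}\right).
\eeq
To see this, note that the left sides are at most $e^{u(\bar\sigma R-\delta)}W(u)$ and $e^{u(\bar\sigma R-\delta)}W(\beta-u)$ respectively. Then apply \eq{area} with $u=\delta/(2\bar\sigma RT)$.

By \eq{tail1}, at large $R$ a peak carrying a fixed weight $A$ cannot lie entirely below
\[
\bar\sigma R-2\sqrt{\bar\sigma RT\ln(1/A)} .
\]
The position of a dominant peak is therefore unscreened, whichever dressing is used. With dynamical quarks a weaker statement follows in the same way from \eq{main1}, taking $\tau=1/E$: the weight below $E$ tends to zero when $E\to\infty$ with $E/R\to0$.

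By \eq{tail2}, the bounded free energy \eq{F1} of a distant pair comes from $\omega\leq-\bar\sigma R+O(\sqrt{\bar\sigma RT})$. This region must be populated, and by \eq{tail1} its weight is exponentially small in $R$. The fits of \cite{Baz,Lar} contain a similar structure: an unscreened peak, and a tiny low--frequency component that takes over near $\tau=1/T$. In the range \eq{range}, both the unscreened bulk of the spectral weight and the low--frequency component are consequences of the Hamiltonian.

\section{Does the string keep the $\J$ bound?}

The first part of the scenario of \cite{K} holds in the domain we have treated. A linear instantaneous potential exists in the deconfined phase, and by \eq{two} its slope keeps the same order of magnitude up to infinite temperature.

The same calculation shows that this potential does not by itself bind the quarks. For infinitely heavy quarks, the equilibrium probability of a separation $y$ is proportional to $C(y)\leq N^2$. By \eq{LRO}, the probability of finding the pair within a distance $r$ is at most $3N^2(2r+1)^3/L^3$, which vanishes in a large volume. A long life for $\J$ must therefore come from slow relaxation, and cannot be inferred from the instantaneous potential alone. Our inequalities do not determine the relaxation rate; recent estimates of the widths are given in \cite{Lar}.

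The main limitation is the range of validity. With the lattice spacing $a$ restored, we need $g^2aT\geq64N$, which excludes the continuum limit at fixed $T/T_c$. The sea quarks must be heavy in lattice units, and dressings smeared in Euclidean time are not covered. We have thus not settled the disagreement between \cite{Baz,Lar} and \cite{Ali} for physical QCD, nor established a dimension--two term at short distances.

What would be needed on a fine lattice? In the pure gauge theory the eigenfunctions of $H$ can be chosen real, and integration by parts gives
\[
{\cal E}_V=\kappa\,\av{|\nabla V|^2}/\av{|V|^2}
\]
for smooth $V$, at any $g$ and $T$. Group the surfaces $\Sigma_j$, together with the links between them, into disjoint shells of thickness $d$. Suppose that the thermal distribution of the links in each shell, given the links outside it, obeys an inequality of the form \eq{poin} with a uniform constant $\nu_d>0$. Center symmetry again makes the conditional mean of $V$ vanish, and so ${\cal E}_V\geq\kappa\nu_d\lfloor R/d\rfloor$. This hypothesis is a form of magnetic screening, in line with the numerical findings of \cite{Burgio}. Proving it at weak coupling, with $d$ of order $1/(g^2T)$, remains an open problem.

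\section*{References}
\begin{thebibliography}{99}
\bibitem{MS} Matsui T and Satz H 1986 {\it Phys. Lett.} B {\bf 178} 416
\bibitem{K} Kharzeev D E 2007 Theoretical issues in $J/\psi$ suppression, arXiv:hep-ph/0703259
\bibitem{GOZ} Greensite J, Olejn\'ik \v{S} and Zwanziger D 2004 {\it Phys. Rev.} D {\bf 69} 074506
\bibitem{Nak} Nakagawa Y {\it et al} 2006 Properties of color-Coulomb string tension, arXiv:hep-lat/0603010
\bibitem{Burgio} Burgio G, Quandt M, Reinhardt H and Vogt H 2015 Coulomb vs.\ physical string tension on the lattice, arXiv:1503.09064
\bibitem{Laine} Laine M, Philipsen O, Romatschke P and Tassler M 2007 {\it JHEP} {\bf 03} 054
\bibitem{RHS} Rothkopf A, Hatsuda T and Sasaki S 2012 {\it Phys. Rev. Lett.} {\bf 108} 162001
\bibitem{Baz} Bazavov A {\it et al} (HotQCD) 2023 Un-screened forces in quark-gluon plasma?, arXiv:2308.16587
\bibitem{Lar} Larsen R N, Petreczky P, Dasilva Golan J L and Weber J H 2026 Complex potential and the thermal width of quarkonium in quark-gluon plasma, arXiv:2610.40220
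\bibitem{Ali} Ali S {\it et al} 2025 Thermal static potential and pseudo-scalar quarkonium spectral functions from 2+1 flavor lattice QCD, arXiv:2505.11313
\bibitem{Z} Zwanziger D 2003 {\it Phys. Rev. Lett.} {\bf 90} 102001
\bibitem{GM} Greensite J and Matsuyama K 2017 A confinement criterion for gauge theories with matter fields, arXiv:1708.08979
\bibitem{GM2} Greensite J and Matsuyama K 2021 Symmetry, confinement, and the Higgs phase, arXiv:2112.06421
\bibitem{KS} Kogut J and Susskind L 1975 {\it Phys. Rev.} D {\bf 11} 395
\bibitem{PS} Polyakov A M 1978 {\it Phys. Lett.} B {\bf 72} 477; Susskind L 1979 {\it Phys. Rev.} D {\bf 20} 2610
\bibitem{BS} Borgs C and Seiler E 1983 {\it Commun. Math. Phys.} {\bf 91} 329
\bibitem{DF} Durhuus B and Fr\"ohlich J 1980 {\it Commun. Math. Phys.} {\bf 75} 103
\bibitem{Cha} Chatterjee S 2020 A probabilistic mechanism for quark confinement, arXiv:2006.16229
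\bibitem{CNS} Cao S, Nissim R and Sheffield S 2025 Dynamical approach to area law for lattice Yang-Mills, arXiv:2509.04688
\bibitem{Borgs} Borgs C 1985 {\it Nucl. Phys.} B {\bf 261} 455
\bibitem{Led} Ledoux M 2001 Logarithmic Sobolev inequalities for unbounded spin systems revisited {\it Lecture Notes in Math.} {\bf 1755} 167
\bibitem{BL} Brascamp H J and Lieb E H 1976 {\it J. Funct. Anal.} {\bf 22} 366
\bibitem{KO} Klartag B and Ordentlich O 2024 The strong data processing inequality under the heat flow, arXiv:2406.03427
\end{thebibliography}

\end{document}
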